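\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tF}{\tilde{\mathcal{F}}}

\begin{document}
\title{Center Lyapunov exponents and $su$-integrability:\\ a short proof of the Gan--Shi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gan and Shi proved that a conservative partially hyperbolic diffeomorphism of $\T^3$ in the homotopy class of an Anosov automorphism is $su$-integrable exactly when its periodic center exponents agree with the linear one, and that it is then Anosov. We give a short proof. One direction follows from the equidistribution of an irrational line and needs only $C^1$ regularity. The other follows from an explicit solution of a cohomological equation, written down before the map is known to be hyperbolic.
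\end{abstract}

\section{Introduction}

A diffeomorphism $f$ of a closed Riemannian $3$-manifold $M$ is \emph{partially hyperbolic} if $TM$ is the sum of three continuous $Df$-invariant line bundles $E^s,E^c,E^u$ such that, at every point,
$$
\|Df|_{E^s}\|<\|Df|_{E^c}\|<\|Df|_{E^u}\|
\qquad\text{and}\qquad
\|Df|_{E^s}\|<1<\|Df|_{E^u}\|.
$$
It is \emph{conservative} if it preserves a probability measure equivalent to volume. It is \emph{$su$-integrable} if $E^s$ and $E^u$ are jointly integrable, that is, if $E^s\oplus E^u$ is tangent to a continuous foliation with $C^1$ leaves.

The interest of $su$-integrability comes from ergodic theory. In dimension three, accessibility implies ergodicity for conservative $C^{1+\alpha}$ partially hyperbolic diffeomorphisms \cite{BW,HHU2}. Hertz, Hertz and Ures \cite{HHU1} conjectured that ergodicity can fail only in the presence of a torus tangent to $E^s\oplus E^u$. For maps of $\T^3$ homotopic to an Anosov automorphism there is no such torus, and Hammerlindl and Ures \cite{HU} showed that the non-accessible ones are $su$-integrable and topologically conjugate to the automorphism. Gan and Shi settled this case of the conjecture with the following theorem, which we reprove here.

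\begin{theorem}[Gan--Shi \cite{GS}]\label{thm:main}
Suppose that $f:\T^3\to\T^3$ is a conservative partially hyperbolic $C^{1+\alpha}$ diffeomorphism in the homotopy class of an Anosov automorphism $A$. Then $f$ is $su$-integrable if and only if the center Lyapunov exponent of each periodic point of $f$ equals that of $A$. When these conditions hold, $f$ is Anosov.
\end{theorem}

\begin{remark}
Our proof that $su$-integrability implies the other two properties works for $C^1$ diffeomorphisms. Conservativity enters only through the density of forward and of backward recurrent points, so, as in \cite{GS}, it may be weakened to $\Omega(f)=\T^3$.
\end{remark}

Conservative $C^{1+\alpha}$ Anosov diffeomorphisms are ergodic, so the results just quoted give the following.

\begin{corollary}[\cite{GS}]
Every $f$ satisfying the hypotheses of Theorem \ref{thm:main} is ergodic.
\end{corollary}

To pass from $su$-integrability to the exponents, Gan and Shi develop an idea of Gogolev \cite{G}. They take two periodic orbits with nearly extremal exponents and bring the unstable leaf of one close to the other at a Diophantine rate. H\"older estimates for the conjugacy and an adapted metric then lead to a contradiction with the $C^1$ regularity of holonomies \cite{PSW}. In both directions they obtain hyperbolicity from Liao's shadowing lemma and a theorem of Bonatti, Gan and Yang on homoclinic classes \cite{BGY}. Hammerlindl and Shi \cite{HS} extended these techniques to remove conservativity, which we do not attempt. See \cite{GoS} for higher dimensions and \cite{YG} for pairs of nonlinear maps.

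Two observations make all of these tools unnecessary.
\begin{itemize}
\item If the conjugacy straightens the unstable foliation, then the \emph{forward} growth rate of $Df|_{E^c}$ is asymptotically constant along unstable segments. It may therefore be replaced by its average over such a segment, and the average is computed by Weyl's theorem. This gives the exponent at all points at once, and hyperbolicity with it.
\item If the periodic exponents are constant, then the sums of the center cocycle along the homoclinic orbits of one fixed point vanish. By global product structure, this is enough to solve the cohomological equation by a formula. Hyperbolicity is then a consequence of the solution.
\end{itemize}
We quote only the standard description of the invariant foliations (Theorem \ref{thm:structure}), Weyl's theorem, and basic hyperbolic theory: stable manifolds, H\"older continuity of the bundles, and the Anosov closing lemma. The conjugacy theorem of \cite{HU} is proved directly in the form needed (Proposition \ref{prop:conj}).

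Several ingredients are borrowed. The use of dense translations to straighten a foliation appears in \cite{GG,HU,RGZ,HS,GoS}. The series in Lemma \ref{lem:coboundary} are the usual ones of Liv\v{s}ic theory; compare \cite{KK}. The repeller argument which ends that lemma, and the holonomy-invariant center metric, come from \cite{GS}. Comparing center arcs under unstable holonomy is also the starting point of \cite{G,GS}.

\medskip
\noindent{\bf Organization of this paper:} Section \ref{sec:conj} expresses $su$-integrability in terms of the Franks semi-conjugacy. Sections \ref{sec:int} and \ref{sec:rig}, which are independent of each other, prove the ``if'' and ``only if'' parts of Theorem \ref{thm:main}. Section \ref{sec:equiv} collects the equivalent conditions met along the way.

\section{The semi-conjugacy and $su$-integrability}\label{sec:conj}

From now on $f$ is a conservative partially hyperbolic $C^1$ diffeomorphism of $\T^3$, homotopic to an Anosov automorphism $A$. The eigenvalues of $A$ are real and have distinct moduli \cite{Po}. Passing to $f^2$ or $f^{-2}$ affects none of the properties under study, so we assume that they are
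$$
0<\lambda_s<1<\lambda<\lambda_u,
$$
with eigenvectors $e_s,e_c,e_u$. The center exponent of $A$ is $\log\lambda$. We write $v=v_se_s+v_ce_c+v_ue_u$ for $v\in\R^3$, and $|I|$ for the length of an arc $I$. Functions on $\T^3$ are identified with $\Z^3$-periodic functions on $\R^3$. We set
$$
\kappa=\min_{\T^3}\big(\log\|Df|_{E^u}\|-\log\|Df|_{E^c}\|\big)>0.
$$

The characteristic polynomial of $A$ is a cubic without rational roots, so $A$ has no nontrivial proper rational invariant subspace. Hence the plane $\{v_c=0\}$ contains no nonzero rational vector, and each line $\R e_*$ is dense in $\T^3$. By Weyl's theorem, every continuous $\psi:\T^3\to\R$ satisfies
\begin{equation}\label{eq:weyl}
\lim_{T\to\infty}\frac1T\int_0^T\psi(v+te_*)\,dt=\int_{\T^3}\psi(w)\,dw
\qquad\text{uniformly in }v,\quad *=s,c,u.
\end{equation}

The bundles $E^s,E^u$ integrate uniquely to foliations $\cF^s,\cF^u$. Let $F$ be a lift of $f$ to $\R^3$, and denote lifted foliations by $\tF^*$. The following facts hold whether or not $f$ is $su$-integrable. They are due to Franks \cite{F}, Potrie \cite[Appendix A]{Po} and Hammerlindl--Potrie \cite[Section 3]{HP}; see also the summary at the beginning of \cite[Section 2]{HS}.

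\begin{theorem}[\cite{F,Po,HP}]\label{thm:structure}
There are invariant foliations $\cF^{cs},\cF^{cu},\cF^c$ tangent to $E^s\oplus E^c$, $E^c\oplus E^u$, $E^c$, and a continuous surjection $H=H_se_s+H_ce_c+H_ue_u:\R^3\to\R^3$ with $H\circ F=A\circ H$ and $H(x+k)=H(x)+k$ for $k\in\Z^3$, such that:
\begin{enumerate}
\item Each leaf of $\tF^s$ meets each leaf of $\tF^{cu}$ exactly once, and likewise for $\tF^u$ and $\tF^{cs}$.
\item The leaves of $\tF^{cs}$ are the level sets of $H_u$, the leaves of $\tF^{cu}$ are the level sets of $H_s$, and the leaves of $\tF^c$ are the preimages of the lines parallel to $e_c$.
\item $H$ maps each leaf of $\tF^s$ homeomorphically onto a line parallel to $e_s$.
\item Each fiber $H^{-1}(v)$ is a point or a compact center arc, and these arcs have uniformly bounded length.
\end{enumerate}
\end{theorem}

Note that $H$ is proper, since $H-{\rm Id}$ is bounded. We denote by $h$ the induced map of $\T^3$. The next lemma is all that we need to know about the regularity of holonomies.

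\begin{lemma}\label{lem:thin}
Give $\T^3$ any continuous Riemannian metric. Let $I,I'$ be center arcs, and let $\rho$ be the larger of the two distances between corresponding endpoints. Then $|I'|/|I|\to1$ uniformly as $|I|$, $|I'|$ and $\rho/|I|$ tend to $0$.
\end{lemma}

\begin{proof}
By uniform continuity of $E^c$ and of the metric, the length of a short center arc is $1+o(1)$ times the distance between its endpoints. For $I$ and $I'$ these distances differ by at most $2\rho$.
\end{proof}

By items 1 and 2, $H_u$ maps each unstable leaf bijectively, hence monotonically, onto $\R$. So there is a continuous flow $u_t$ on $\R^3$ defined by
$$
u_t(x)\in\tF^u(x),\qquad H_u(u_t(x))=H_u(x)+t.
$$
It commutes with integer translations and satisfies $F\circ u_t=u_{\lambda_ut}\circ F$. Its center drift
$$
\Delta_t(x)=H_c(u_t(x))-H_c(x)
$$
is a continuous function of $(t,x)\in\R\times\T^3$.

\begin{lemma}\label{lem:drift}
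If $\Delta_t(x)$ does not depend on $x$, then $H$ maps each unstable leaf onto a line parallel to $e_u$.
\end{lemma}

\begin{proof}
The flow property gives $\Delta_{t+t'}=\Delta_t+\Delta_{t'}$, so $\Delta_t=at$ for some $a\in\R$. The relation $\Delta_{\lambda_ut}\circ F=\lambda\Delta_t$ gives $a\lambda_u=a\lambda$, so $a=0$. Thus $H_c$, like $H_s$, is constant on unstable leaves.
\end{proof}

\begin{proposition}[cf.\ \cite{HU,RGZ}]\label{prop:conj}
The map $f$ is $su$-integrable if and only if $H$ is a homeomorphism which sends each unstable leaf onto a line parallel to $e_u$.
\end{proposition}

\begin{proof}
Suppose that $H$ has these properties. The level sets of $H_c$ then define a continuous foliation of $\T^3$ by surfaces. Two nearby points of a plaque are joined by a short stable arc followed by a short unstable arc. Hence the angle between their chord and $E^s\oplus E^u$ tends uniformly to $0$ with their distance. So the leaves are $C^1$ and tangent to $E^s\oplus E^u$.

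Conversely, suppose that $E^s\oplus E^u$ is tangent to a foliation $\cF^{su}$. The map $u_t$ sends a stable leaf to a path which lies in one leaf of $\tF^{su}$ and in one leaf of $\tF^{cs}$. These two foliations meet transversally along $\tF^s$, so the path lies in a stable leaf. By item 3, $\Delta_t$ is constant on stable leaves.

A center leaf contains only countably many disjoint nondegenerate arcs, so some fiber of $h$ is a single point $x_0$. The closure of any stable leaf is mapped onto $\T^3$ by $h$, and therefore contains $x_0$. Hence $\Delta_t\equiv\Delta_t(x_0)$, and Lemma \ref{lem:drift} applies.

It remains to prove that $H$ is injective. If some fiber is a nondegenerate arc, then $H_c$ has a constant value $a$ on its $\tF^{su}$-saturation, which contains an open ball $B$. Let $x\in B$ project to a recurrent point, so that $F^{n_i}(x)-k_i\to x$ with $n_i\to+\infty$ and $k_i\in\Z^3$. For large $i$ these points lie in $B$, which gives $\lambda^{n_i}a-(k_i)_c=a$. In other words, the rational point $b=(A^{n_i}-{\rm Id})^{-1}k_i$ satisfies $b_c=a$. There is at most one such rational point, so $b$ depends on neither $i$ nor $x$. Now
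$$
A^{n_i}(H(x)-b)=H(F^{n_i}(x)-k_i)-b\longrightarrow H(x)-b,
$$
and $H(x)=b$ because $A$ is hyperbolic. Thus a dense subset of $B$ lies in the single fiber $H^{-1}(b)$, contradicting item 4.
\end{proof}

\section{Joint integrability from periodic exponents}\label{sec:int}

In this section $f$ is $C^{1+\alpha}$ and all its periodic points have center exponent $\log\lambda$. The bundle $E^c$ is H\"older continuous (see \cite{CP}), so
$$
\varphi=\log\|Df|_{E^c}\|-\log\lambda
$$
is a H\"older function whose sum over every periodic orbit is zero. We cannot apply the Liv\v{s}ic theorem, since $f$ is not yet known to be Anosov. Instead we work from a fixed point.

The fiber $H^{-1}(0)$ is $F$-invariant. If it were a nondegenerate arc, it would contain a fixed point of $F^2$ with center derivative at most $1$ in modulus. So it is a single point $\tilde p$, which projects to a hyperbolic fixed point $p$ with $\varphi(p)=0$. Let
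$$
W=\tF^{cu}(\tilde p)=\{H_s=0\}.
$$
For $z\in W$ we have $H(F^{-n}z)=A^{-n}H(z)\to0$. As $H$ is proper, $F^{-n}z\to\tilde p$ uniformly on compact subsets of $W$. The convergence is exponential because $\tilde p$ is hyperbolic.

\begin{lemma}\label{lem:homoclinic}
If $z\in W$ projects into $\cF^s(p)$, then $\sum_{n\in\Z}\varphi(F^nz)=0$.
\end{lemma}

\begin{proof}
We work on $\T^3$. The orbit of $z$ tends exponentially to $p$ in both time directions, so the series converges absolutely. Hence $\|Df^n|_{E^c}\|/\lambda^n$ is bounded away from $0$ along this orbit, which together with $p$ forms a hyperbolic set.

The points $f^{-n}z,\dots,f^{n-1}z$ form a periodic $\varepsilon_n$-pseudo-orbit in this set, with $\varepsilon_n$ exponentially small. By the Anosov closing lemma \cite[Theorem 6.4.15]{KH}, for large $n$ it is $C\varepsilon_n$-shadowed by an orbit of period $2n$, with $C$ independent of $n$. The sum of $\varphi$ over that orbit vanishes. If $\beta$ is a H\"older exponent of $\varphi$, we obtain
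$$
\sum_{j=-n}^{n-1}\varphi(f^jz)=O(n\varepsilon_n^\beta)\longrightarrow0.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:coboundary}
There is a continuous function $\xi:\T^3\to\R$ with $\varphi=\xi\circ f-\xi$.
\end{lemma}

\begin{proof}
For $x\in\R^3$ let $z=z(x)$ be the point where $\tF^s(x)$ meets $W$, and put
$$
\xi(x)=\sum_{n\geq1}\varphi(F^{-n}z)+\sum_{n\geq0}\big[\varphi(F^nz)-\varphi(F^nx)\big].
$$
The point $z(x)$ is continuous in $x$, and the terms of both series decay exponentially, locally uniformly in $x$. So $\xi$ is continuous on $\R^3$. Since $z(Fx)=Fz(x)$, shifting indices gives $\xi\circ F-\xi=\varphi$. We must show that $\xi$ is $\Z^3$-periodic.

If $x$ projects into $\cF^s(p)$, then so does $z$, and Lemma \ref{lem:homoclinic} reduces the formula to
$$
\xi(x)=-\sum_{n\geq0}\varphi(F^nx).
$$
This depends only on the projection of $x$. By continuity, $\xi$ descends to the compact invariant set $K=\overline{\cF^s(p)}\subset\T^3$. It suffices to prove that $K=\T^3$.

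On $K$ we have $\|Df^n|_{E^c}\|=\lambda^n\exp(\xi\circ f^n-\xi)$, so $E^c\oplus E^u$ is uniformly expanded over $K$. Hence the $\cF^{cu}$-discs of some fixed radius centered on $K$ shrink to points under backward iteration. Since $K$ is a union of stable leaves, these discs cover an open neighborhood $V$ of $K$. Every backward orbit starting in $V$ thus approaches $K$, and so every backward recurrent point of $V$ belongs to $K$. Such points are dense in $V$. Therefore $K=V$ is both open and closed.
\end{proof}

\begin{proposition}\label{prop:int}
Under the assumptions of this section, $f$ is Anosov and $su$-integrable.
\end{proposition}

\begin{proof}
Measure lengths with the continuous metric $e^{-\xi}\|\cdot\|$. Then $f$ multiplies center lengths by exactly $\lambda$, and unstable lengths by at least $\lambda e^\kappa$. In particular $f$ is Anosov. The fibers of $H$ have bounded length and are permuted by $F$, so they are points, and $H$ is a homeomorphism.

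For $t>0$ let $\ell(v,t)$ be the length of the center arc $H^{-1}([v,v+te_c])$. The function $\ell(\cdot,1)$ is positive and continuous on $\T^3$; let $\gamma$ be its mean. By additivity of length,
$$
\ell(v,T)=\int_0^T\ell(v+te_c,1)\,dt+O(1).
$$
So \eqref{eq:weyl} shows that $\ell(v,T)/T\to\gamma$ uniformly in $v$. Letting $n\to\infty$ in the identity $\ell(v,t)=\lambda^{-n}\ell(A^nv,\lambda^nt)$, we get
\begin{equation}\label{eq:affine}
\ell(v,t)=\gamma t.
\end{equation}

Let $I$ be a center arc with endpoints $x,y$, and let $I'$ be the center arc with endpoints $u_t(x),u_t(y)$. The arcs $F^{-n}I$ and $F^{-n}I'$ have lengths $\lambda^{-n}|I|$ and $\lambda^{-n}|I'|$, while their corresponding endpoints are at distance $O(\lambda^{-n}e^{-\kappa n})$. Lemma \ref{lem:thin} gives $|I'|=|I|$. By \eqref{eq:affine},
$$
H_c(u_t(y))-H_c(u_t(x))=H_c(y)-H_c(x),
$$
where the signs agree by continuity in $t$. Thus $\Delta_t$ is constant on center leaves. These are dense in $\T^3$, so $\Delta_t$ is constant. Lemma \ref{lem:drift} and Proposition \ref{prop:conj} finish the proof.
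\end{proof}

\section{Rigidity of the center exponent}\label{sec:rig}

In this section $f$ is $su$-integrable and only $C^1$. By Proposition \ref{prop:conj}, $H^{-1}$ exists and sends segments parallel to $e_c$ and $e_u$ to center and unstable arcs. For $*=c,u$ set
$$
\phi^*=\log\|Df|_{E^*}\|\circ h^{-1},\qquad
S_n\phi^*=\sum_{j=0}^{n-1}\phi^*\circ A^j,
$$
and let $Q=\{re_c+te_u:0\leq r,t\leq1\}$. All error terms below are uniform in the points and arcs involved.

The diameter of $A^{-i}Q$ tends to $0$ as $i\to\infty$, and $\phi^*$ is uniformly continuous. Hence
\begin{equation}\label{eq:distortion}
S_n\phi^*(w')=S_n\phi^*(w)+o(n)\qquad\text{for }w'\in w+A^{-n}Q.
\end{equation}
Let $J$ be the preimage under $H$ of a segment in $w+A^{-n}Q$ parallel to $e_*$. By the mean value theorem and \eqref{eq:distortion},
\begin{equation}\label{eq:length}
\log|J|=\log|F^nJ|-S_n\phi^*(w)+o(n).
\end{equation}
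The preimages of the segments $[v,v+e_*]$ have lengths between two positive constants, by compactness of $\T^3$. So the term $\log|F^nJ|$ is always bounded above, and it is bounded when $H(F^nJ)$ is such a segment.

\begin{lemma}\label{lem:key}
Uniformly in $v\in\R^3$ and $t\in(0,1]$, we have $S_n\phi^c(v+te_u)=S_n\phi^c(v)+o(n)$.
\end{lemma}

\begin{proof}
The idea is to go so far into the past that the two orbits are much closer to each other than the center arcs which will reach unit size at time $n$. Fix an integer $N\geq1$ with $N\kappa>\max\phi^c$, and put
$$
m=Nn,\qquad w=A^{-m}v,\qquad w'=A^{-m}(v+te_u).
$$
Consider the parallelogram with vertices
$$
w,\qquad w',\qquad w+\lambda^{-m-n}e_c,\qquad w'+\lambda^{-m-n}e_c.
$$
It lies in $w+A^{-m}Q$. Its preimage under $H$ has two unstable sides, and two center sides $I,I'$ starting at $H^{-1}(w),H^{-1}(w')$. Applying \eqref{eq:length} with $m+n$ iterates gives
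\begin{equation}\label{eq:sides}
\log|I|=-S_{m+n}\phi^c(w)+o(n),\qquad
\log|I'|=-S_{m+n}\phi^c(w')+o(n).
\end{equation}
For either unstable side $J$, applying it with $m$ iterates gives $\log|J|\leq-S_m\phi^u(w)+o(n)$. Therefore
$$
\log\frac{|J|}{|I|}\leq S_m\phi^c(w)-S_m\phi^u(w)+S_n\phi^c(v)+o(n)
\leq(\max\phi^c-N\kappa)\,n+o(n)\longrightarrow-\infty.
$$
Also $|I|,|I'|\to0$ by uniform continuity of $H^{-1}$. So $|I'|/|I|\to1$ by Lemma \ref{lem:thin}, and \eqref{eq:sides} yields
$$
S_{m+n}\phi^c(w')-S_{m+n}\phi^c(w)=o(n).
$$
The first $m$ terms of this difference contribute $o(m)=o(n)$, by \eqref{eq:distortion}. The last $n$ terms add up to $S_n\phi^c(v+te_u)-S_n\phi^c(v)$.
\end{proof}

\begin{proposition}\label{prop:rig}
If $f$ is $su$-integrable, then $\frac1n\log\|Df^n|_{E^c}\|\to\log\lambda$ uniformly on $\T^3$. Consequently $f$ is Anosov, and all its periodic points have center exponent $\log\lambda$.
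\end{proposition}

\begin{proof}
Average Lemma \ref{lem:key} over $t$ and change variables in each term:
$$
\frac1nS_n\phi^c(v)
=\frac1n\sum_{j=0}^{n-1}\frac1{\lambda_u^j}\int_0^{\lambda_u^j}\phi^c(A^jv+te_u)\,dt+o(1).
$$
By \eqref{eq:weyl}, the right side converges uniformly to the mean $\chi$ of $\phi^c$.

To find $\chi$, let $I=H^{-1}([0,e_c])$. The uniform convergence gives $|F^nI|=e^{n\chi+o(n)}$. On the other hand, $F^nI=H^{-1}([0,\lambda^ne_c])$ has length comparable to $\lambda^n$, as one sees by cutting the segment into translates of $[0,e_c]$. Hence $\chi=\log\lambda>0$, and $E^c$ is uniformly expanded.
\end{proof}

Propositions \ref{prop:int} and \ref{prop:rig} together prove Theorem \ref{thm:main}.

\section{Equivalent conditions}\label{sec:equiv}

The same arguments recover the following characterizations; compare \cite[Section 5]{GS}.

\begin{theorem}
For $f$ as in Theorem \ref{thm:main}, each of the following conditions implies the others:
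\begin{enumerate}
\item $f$ is $su$-integrable;
\item $h$ is a conjugacy taking $\cF^s$ and $\cF^u$ to the corresponding foliations of $A$;
\item $\frac1n\log\|Df^n|_{E^c}\|$ converges uniformly to the center exponent of $A$;
\item all periodic points of $f$ have the center exponent of $A$;
\item $h$ is a conjugacy which restricts to a $C^1$ diffeomorphism on each center leaf.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:conj} gives $1\Leftrightarrow2$, and Propositions \ref{prop:rig} and \ref{prop:int} give $1\Rightarrow3\Rightarrow4\Rightarrow1$. Under condition 4, equation \eqref{eq:affine} says that $H_c$ has derivative $\pm e^{-\xi}/\gamma$ with respect to the original arclength on center leaves, which gives 5. Differentiating the conjugacy equation along a periodic orbit gives $5\Rightarrow4$.
\end{proof}

\end{document}
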